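\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\bF}{\overline{\mathfrak{F}}}
\newcommand{\Ma}{\mathsf{M}}
\newcommand{\Na}{\mathsf{N}}
\newcommand{\Ya}{\mathsf{Y}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\hconv}{\mathbin{\diamond}}
\newcommand{\gmod}{\text{-}\mathrm{gmod}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
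\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Duality functors beyond finite type]{Duality functors for quiver Hecke algebras beyond finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Affinizations of real simple modules over a quiver Hecke algebra $R$ define a second quiver Hecke algebra $R^{\D}$ and a right exact tensor functor $\F$ from $R^{\D}$-modules to $R$-modules. Kashiwara and Park proved that $\F$ is exact, and sends simple modules to simple modules or zero, when $R^{\D}$ is of finite type. We treat $R^{\D}$ of arbitrary type, where both statements can fail. We show that $\F$ always has a canonical tensor quotient $\bF$ which sends every simple module to a simple module or zero. The two functors agree on every real simple module with an affinization, so that $\F$ itself sends such a module to a module of the same kind or to zero. Finally, $\F$ is exact if and only if it is exact at the imaginary roots in Kac's fundamental set.
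\end{abstract}

\maketitle

\section*{Introduction}

The module categories of the \emph{quiver Hecke algebras} of Khovanov--Lauda and Rouquier (\cite{KL09,KL11,R08}) are monoidal, and they categorify halves of quantum groups. Tensor functors out of them can be built from R-matrices. This was first done by Kang--Kashiwara--Kim (\cite{KKK}), with a quantum affine algebra as the target.

Kashiwara and Park (\cite{KP}) carried the construction over to the case where the target is an arbitrary quiver Hecke algebra $R$. A \emph{duality datum} $\D$ in $R$-modules determines a Cartan matrix $\mathsf A^{\D}$, a quiver Hecke algebra $R^{\D}$, and a right exact tensor functor $\F$ from $R^{\D}$-modules to $R$-modules. The chief examples come from affinizations of real simple modules, and we call these data \emph{real}. For a real datum with $\mathsf A^{\D}$ of \emph{finite type}, \cite[Theorems 4.3 and 4.4]{KP} show that $\F$ is exact, sends simple modules to simple modules or zero, and respects realness, affinizations and simple heads.

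Outside finite type, the following results are known.
\begin{itemize}
\item Murata (\cite[\S4]{Mu}) proved that duality functors are exact on modules of finite projective dimension. He also proved that these include the objects of the category $\mathcal C_w$, for each Weyl group element $w$.
\item Exactness has been proved for special data with other targets. Kashiwara--Kim--Oh--Park (\cite{KKOP}) proved it for the data defining reflection functors. Cautis--Vasserot (\cite{CV}) proved it, together with the statement on simple modules, for data of affine ADE type attached to Coulomb branches. They also point out that it should usually fail in affine type.
\end{itemize}

In this paper we put no restriction on the type or on the real datum, and no homological condition on the modules. Let $\KK$ be the set of non-zero $\gamma$ in the positive root lattice of $\mathsf A^{\D}$ which have connected support and satisfy $\langle h_j,\gamma\rangle\le0$ for all $j$. It consists of imaginary roots, and it is empty exactly in finite type (\cite[Chapter 5]{Kac}).

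\begin{main}
Let $\D$ be a real duality datum of arbitrary type, over any field.
\begin{enumerate}[\rm(i)]
\item On $R^{\D}\gmod$, the functor $\F$ has a canonical quotient $\bF$ which is a tensor functor, preserves monomorphisms and epimorphisms, and sends every simple module to a simple module or zero.
\item Let $L$ be a real simple $R^{\D}$-module with an affinization $\mathsf L$. Then $\F(L)\simeq\bF(L)$. This module is either zero, or a real simple module with affinization $\F(\mathsf L)$.
\item Let $0\to X'\to X\to X''\to0$ be exact in $R^{\D}\gmod$. If the composition factors of $X'$ are real and admit affinizations, then the sequence remains exact after applying $\F$.
\item The functor $\F$ is exact if and only if $\F(L)\to\bF(L)$ is bijective for every simple $R^{\D}(\gamma)$-module $L$ with $\gamma\in\KK$. In that case $\F=\bF$.
\end{enumerate}
\end{main}

In finite type the condition in (iv) is empty. We thus recover exactness and the statement on simple modules, without using the finiteness of the global dimension. When $R^{\D}$ is symmetric, every simple module has an affinization, so (ii) and (iii) apply to all real simple modules. In symmetric affine type and characteristic zero, the test in (iv) reduces to the single weight $\delta$ (Corollary \ref{cor:affine}). In indefinite type it involves infinitely many weights, and we do not have a finite test.

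Let us describe the proofs. The functor $\bF$ is the image of $\F$ in its zeroth right derived functor, in the manner of Auslander--Bridger (\cite{AB}). Certain induced modules take the place of injective modules, which is possible by Murata's theorem. The main step is (ii). We write $L$ as a quotient of $A\circ B$ and as a submodule of $B\circ A$, and construct epimorphisms
$$A\circ L^{\circ m}\circ B\twoheadrightarrow L^{\circ(m+1)}.$$
Maps of a similar shape occur in Hernandez's work \cite{He}. After applying $\F$, these maps factor through $\F(A)\circ\bF(L)^{\circ m}\circ\F(B)$. Comparing dimensions as $m\to\infty$ gives $\F(L)=\bF(L)$. Part (iv) rests on the $\mathfrak{sl}_2$-relations of Kang--Kashiwara (\cite{KK}), whose exact sequence is also used in \cite{Mu} to bound projective dimensions.

Parts (i)--(iv) are proved in Theorems \ref{thm:reduced} and \ref{thm:simple}, Theorem \ref{thm:aff}, Corollary \ref{cor:ses} and Theorem \ref{thm:exact}, respectively. Section \ref{sec:ex} gives two real data of type $A_1^{(1)}$. In characteristic zero the first functor is exact. The second is never exact, and it sends a simple module to a module of length three. Hence (i) would be false for $\F$, and realness cannot be omitted from (ii).

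\section{Preliminaries}

\subsection{Quiver Hecke algebras}
Fix a field $\kk$. Let $R=\bigoplus_\beta R(\beta)$ be the quiver Hecke algebra attached to a symmetrizable Cartan matrix indexed by $I$ and to polynomials $\mathcal Q_{i,j}(u,v)$. Its generators $e(\nu)$, $x_a$, $\tau_a$ and its relations are as in \cite[\S1.2]{KP}.

All modules are graded, all homomorphisms are homogeneous, and we omit grading shifts. Twisting the grading as in \cite[Definition 1.4, Lemma 1.5]{KP} then has no effect on the results quoted below. We write $R\gmod$ for the category of finite-dimensional modules, $L(i)$ for the one-dimensional $R(\al_i)$-module, and $X\hconv Y$ for the head of $X\circ Y$. The algebra $R(\beta)$ is noetherian and has finitely many simple modules, all finite-dimensional. Its finitely generated modules have projective covers.

If $X$ and $Y$ have weights of heights $m$ and $n$, then
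\begin{equation}\label{eq:shuffle}
X\circ Y=\bigoplus_w\tau_w(X\otimes Y),
\end{equation}
where $w$ runs over the minimal coset representatives of $\mathfrak S_{m+n}/(\mathfrak S_m\times\mathfrak S_n)$. This decomposition is functorial in $X$ and $Y$. Hence $\circ$ is exact, and for modules $X_a$ with weights of heights $n_a$ we have
\begin{equation}\label{eq:dim}
\dim(X_1\circ\cdots\circ X_r)=\frac{(n_1+\cdots+n_r)!}{n_1!\cdots n_r!}\prod_a\dim X_a.
\end{equation}
The duality $X\mapsto X^\star$ of $R\gmod$ fixes the simple modules and satisfies $(X\circ Y)^\star\simeq Y^\star\circ X^\star$ (\cite{KL09,LV}).

For a non-zero $R(\beta)$-module $X$, let $\eps_i(X)$ be the largest $n$ with $e(n\al_i,\beta-n\al_i)X\ne0$.

\begin{lemma}[{\cite[\S3.2]{KL09}, \cite{KL11}}]\label{lem:KL}
Let $L$ be a simple $R(\beta)$-module and $n=\eps_i(L)$. Then $A=L(i)^{\circ n}$ is simple, and $e(n\al_i,\beta-n\al_i)L\simeq A\boxtimes B$ for a simple module $B$. The induced map $A\circ B\to L$ is surjective, and each composition factor $L'$ of its kernel has $\eps_i(L')<n$.
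\end{lemma}

The next lemma is a form of \cite[Lemma 3.1]{KKKO}.

\begin{lemma}\label{lem:comp}
Let $Y$ be a simple module.
\begin{enumerate}[\rm(i)]
\item If $f\colon U\to X\circ Y$ and $g\colon Y\circ Z\to V$ are non-zero, then so is the composition $U\circ Z\to X\circ Y\circ Z\to X\circ V$.
\item If $f\colon U\to Y\circ Z$ and $g\colon X\circ Y\to V$ are non-zero, then so is the composition $X\circ U\to X\circ Y\circ Z\to V\circ Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i); the proof of (ii) is symmetric. The set $\{y\in Y\mid g(y\otimes Z)=0\}$ is a proper submodule of $Y$, hence zero. Take $u$ with $f(u)=\sum_w\tau_wu_w\ne0$, where $u_w\in X\otimes Y$. For $v\in Z$, the composition sends $u\otimes v$ to $\sum_w\tau_w(1\otimes g)(u_w\otimes v)$. The terms lie in distinct summands of \eqref{eq:shuffle} for $X\circ V$. If the sum vanished for all $v$, every $u_w$ would be zero.
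\end{proof}

For $\Lambda=(\Lambda_i)\in\Z_{\ge0}^I$, let $R^\Lambda(\beta)$ be the quotient of $R(\beta)$ by the ideal generated by the elements $x_1^{\Lambda_{\nu_1}}e(\nu)$. For an $R^\Lambda(\beta)$-module $X$, set
$$E_iX=e(\beta-\al_i,\al_i)X,\qquad F_i^\Lambda X=R^\Lambda(\beta+\al_i)e(\beta,\al_i)\otimes_{R^\Lambda(\beta)}X.$$

\begin{theorem}[{\cite[Theorems 4.7 and 5.2]{KK}}]\label{thm:KK}
Let $X$ be an $R^\Lambda(\beta)$-module.
\begin{enumerate}[\rm(i)]
\item There is an exact sequence $0\to R(\al_i)\circ X\to X\circ R(\al_i)\to F_i^\Lambda X\to0$.
\item If $\Lambda_i<\langle h_i,\beta\rangle$, then $X$ is a direct summand of $F_i^\Lambda E_iX$.
\end{enumerate}
\end{theorem}

\subsection{Affinizations}
A simple module $M$ is \emph{real} if $M\circ M$ is simple. For $i\in I$, consider the central element
$$\mathfrak p_i=\sum_{\nu}\Bigl(\prod_{a:\,\nu_a=i}x_a\Bigr)e(\nu)\in R(\beta).$$
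An \emph{affinization} of a simple module $M$ is a module $\Ma$ with an endomorphism $z$ of positive degree, such that $\Ma$ is finitely generated and free over $\kk[z]$, $\Ma/z\Ma\simeq M$, and $\mathfrak p_i\Ma\neq0$ for all $i$. If $R$ is symmetric, each simple module $M$ has the affinization $M_z=\kk[z]\otimes M$, on which $x_a$ acts by $x_a+z$.

\begin{prop}[\cite{KP}]\label{prop:KP}
Let $(\Ma,z)$ be an affinization of a simple module $M$.
\begin{enumerate}[\rm(i)]
\item Each $\mathfrak p_i$ acts on $\Ma$ as $cz^d$ with $c\in\kk^\times$ and $d\ge0$.
\end{enumerate}
Assume further that $M$ is real.
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{1}
\item For a simple module $N$, both $M\circ N$ and $N\circ M$ have simple heads. Up to a scalar there is a unique non-zero map $M\circ N\to N\circ M$, and its image is $M\hconv N$.
\item The module $M^{\circ m}$ is simple for every $m$.
\item Put $z_1=z\circ\Ma$ and $z_2=\Ma\circ z$. There is an endomorphism $\mathsf r$ of $\Ma\circ\Ma$ with $z_2\mathsf r-\mathsf rz_1=\id$.
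\end{enumerate}
\end{prop}

\begin{proof}
For (i), (ii) and (iii), see Lemma 2.7, Proposition 2.10, and Proposition 2.5 with Lemma 6.1 of \cite{KP}. By \cite[Proposition 2.17]{KP}, the normalized R-matrix of $\Ma\circ\Ma$ has the form $\mathsf R=\id+(z_1-z_2)\mathsf r$. Since $\mathsf Rz_1=z_2\mathsf R$ and $z_1-z_2$ is injective, (iv) follows.
\end{proof}

\subsection{Duality data}
Let $\D=\{\beta_j,\Ma_j,z_j,\mathsf r_j,\mathsf R_{j,k}\}_{j,k\in J}$ be a duality datum in the sense of \cite[Definition 4.1]{KP}. In particular $\Ma_j$ is an $R(\beta_j)$-module, finitely generated and free over $\kk[z_j]$. The maps $\mathsf R_{j,k}\colon\Ma_j\circ\Ma_k\to\Ma_k\circ\Ma_j$ satisfy $\mathsf R_{k,j}\mathsf R_{j,k}=\mathcal Q^{\D}_{j,k}(z_j,z_k)$ for $j\ne k$.

Write $S=R^{\D}$ for the quiver Hecke algebra with parameters $\mathcal Q^{\D}_{j,k}$. In Sections \ref{sec:red}--\ref{sec:exact}, the symbols $\al_j$, $h_j$ and $L(j)$ refer to $S$. For $\gamma$ of height $n$, the $R$-module
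$$\Delta(\gamma)=\bigoplus_{\mu\in J^\gamma}\Delta_\mu,\qquad \Delta_\mu=\Ma_{\mu_1}\circ\cdots\circ\Ma_{\mu_n},$$
has a commuting right action of $S(\gamma)$. The element $x_a$ acts by the endomorphism $z_{\mu_a}$ of the $a$-th factor, and $\tau_a$ acts by $\mathsf R_{\mu_a,\mu_{a+1}}$ or $\mathsf r_{\mu_a}$. By \eqref{eq:shuffle}, $\Delta_\mu$ is finitely generated and free over $\kk[x_1,\ldots,x_n]$. Put
$$\F_\gamma(X)=\Delta(\gamma)\otimes_{S(\gamma)}X,\qquad \F=\bigoplus_\gamma\F_\gamma.$$
By \cite[Theorem 4.3]{KP}, $\F$ is a tensor functor, it preserves finite-dimensionality, and $\F(L(j))\simeq M_j:=\Ma_j/z_j\Ma_j$. We abbreviate $\Tor_k^{S(\gamma)}(\Delta(\gamma),X)$ to $\Tor_k(X)$.

We say that $\D$ is \emph{real} if each $M_j$ is real simple, $\Ma_j$ is an affinization of $M_j$ with $z_j$ of even degree, and the $\mathsf R_{j,k}$ are the normalized R-matrices. Every such family of affinizations gives a duality datum (\cite[Theorem 4.4 (i)]{KP}). Below, $\D$ is an arbitrary duality datum unless we say that it is real.

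\section{The reduced duality functor}\label{sec:red}

\subsection{Basic modules}
Let $n=\Ht(\gamma)$. For $\mu\in J^\gamma$ and $N\in\Z_{>0}^n$, set
$$C(\mu,N)=S(\gamma)e(\mu)\Big/\sum_aS(\gamma)e(\mu)x_a^{N_a}\simeq C(\mu_1,N_1)\circ\cdots\circ C(\mu_n,N_n).$$
A finite direct sum of such modules will be called \emph{basic}. Basic modules are closed under convolution.

\begin{lemma}\label{lem:basic}\hfill
\begin{enumerate}[\rm(i)]
\item A basic $S(\gamma)$-module $C$ has projective dimension at most $n$, and $\Tor_k(C)=0$ for $k>0$.
\item Each $X\in S(\gamma)\gmod$ is a quotient of a basic module and a submodule of a basic module.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The module $S(\gamma)e(\mu)$ is free over $\kk[x_1,\ldots,x_n]$ acting on the right. So its Koszul complex for $x_1^{N_1},\ldots,x_n^{N_n}$ is a projective resolution of $C(\mu,N)$. Applying $\F$ gives the Koszul complex of the free module $\Delta_\mu$, which is exact in positive degrees.

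(ii) The $x_a$ act nilpotently on $X$, which gives the first assertion. Each $C(j,N)=\kk[x]/(x^N)$ is self-dual, so the dual of a basic module is basic. The second assertion is therefore dual to the first.
\end{proof}

Starting from $X_0=X\in S(\gamma)\gmod$, choose exact sequences $0\to X_r\to C_r\to X_{r+1}\to0$ with $C_r$ basic. Then
\begin{equation}\label{eq:shift}
\Tor_k(X)\simeq\Tor_{k+r}(X_r)\qquad\text{for $k\ge1$ and $r\ge0$.}
\end{equation}
The following is Murata's result (\cite[\S4]{Mu}). We give a short proof of the form that we need.

\begin{prop}\label{prop:Mu}
If $X\in S(\gamma)\gmod$ has finite projective dimension, then $\Tor_k(X)=0$ for all $k>0$.
\end{prop}

\begin{proof}
We first show that the projective dimension $d$ of such a module $X\neq0$ is at most $n$. A minimal resolution yields a simple right module $L$ with $\Tor_d^{S(\gamma)}(L,X)\ne0$. Embed $L$ in a basic right module $C$, using Lemma \ref{lem:basic} and the anti-automorphism fixing the generators. Since $\Tor_{d+1}^{S(\gamma)}(C/L,X)=0$, we get $\Tor_d^{S(\gamma)}(C,X)\ne0$. Hence $d\le n$.

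Each $X_r$ has finite projective dimension, so this bound applies to it too. Now take $r=n$ in \eqref{eq:shift}.
\end{proof}

\subsection{Construction}

\begin{lemma}\label{lem:kernel}
Let $f\colon X\to C$ and $g\colon X\to Y$ be monomorphisms in $S\gmod$, with $C$ basic. Then $\Ker\F(g)\subset\Ker\F(f)$.
\end{lemma}

\begin{proof}
Embed the pushout of $f$ and $g$ in a basic module $C'$. The resulting map $C\to C'$ is injective, and its cokernel has finite projective dimension. By Proposition \ref{prop:Mu}, $\F(C)\to\F(C')$ is injective. Thus $\Ker\F(f)$ is the kernel of $\F(X)\to\F(C')$, and this map factors through $\F(g)$.
\end{proof}

\begin{definition}
For $X\in S\gmod$, choose a monomorphism $f$ from $X$ to a basic module, and set
$$\bF(X)=\F(X)/\Ker\F(f)\simeq\Img\F(f).$$
We say that $X$ is \emph{tight} if $\F(X)\to\bF(X)$ is bijective.
\end{definition}

By Lemma \ref{lem:kernel}, $\bF(X)$ does not depend on $f$. Moreover, $X$ is tight if and only if $\F(g)$ is injective for every monomorphism $g\colon X\to Y$ in $S\gmod$.

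\begin{theorem}\label{thm:reduced}\hfill
\begin{enumerate}[\rm(i)]
\item $\bF\colon S\gmod\to R\gmod$ is a tensor functor, and $\F\to\bF$ is an epimorphism of tensor functors.
\item $\bF$ preserves monomorphisms and epimorphisms, and hence images.
\item Modules of finite projective dimension are tight. Convolution products and extensions of tight modules are tight.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $u\colon X\to X'$ be a morphism, and let $f\colon X\to C$ be a monomorphism to a basic module. The pushout of $f$ along $u$ is a monomorphism $g\colon X'\to Y$, and $\F(u)$ maps $\Ker\F(f)$ into $\Ker\F(g)$. By Lemma \ref{lem:kernel}, $\F(u)$ descends to a map $\bF(X)\to\bF(X')$. So $\bF$ is a functor.

If $f'\colon X'\to C'$ is also a monomorphism to a basic module, then so is the convolution $f\circ f'\colon X\circ X'\to C\circ C'$. Since $\circ$ is exact, the image of $\F(f)\circ\F(f')$ is $\Img\F(f)\circ\Img\F(f')$. Hence the tensor structure of $\F$ descends to $\bF$.

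(ii) Epimorphisms are preserved because $\F$ is right exact. If $X'\subset X\subset C$ with $C$ basic, then $\bF(X')\to\bF(X)$ is an inclusion of submodules of $\F(C)$.

(iii) If $X\subset C$ and $X$ has finite projective dimension, then $\Tor_1(C/X)=0$, so $X$ is tight. The assertion on convolution products follows from (i).

Let $X'\subset X\subset Y$, with $X'$ and $X/X'$ tight, and let $v\in\F(X)$ vanish in $\F(Y)$. Since $\F(X/X')\to\F(Y/X')$ is injective, $v$ vanishes in $\F(X/X')$. So $v$ comes from some $v'\in\F(X')$. Since $\F(X')\to\F(Y)$ is injective, $v'=0$.
\end{proof}

\subsection{Simple modules}

\begin{theorem}\label{thm:simple}
If $\D$ is real, then $\bF(L)$ is simple or zero for every simple $S$-module $L$.
\end{theorem}

\begin{proof}
We use induction on the height, the case of height zero being trivial. Otherwise $L$ is a quotient of $L(j)\circ L'$ for some $j$ and some simple module $L'$. By Proposition \ref{prop:KP} (ii), $L$ is the image of a map $r\colon L(j)\circ L'\to L'\circ L(j)$. The module $L(j)$ is basic, so $\bF(L(j))=M_j$. By Theorem \ref{thm:reduced}, $\bF(L)$ is the image of
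$$\bF(r)\colon M_j\circ\bF(L')\longrightarrow\bF(L')\circ M_j.$$
By induction $\bF(L')$ is simple or zero. Proposition \ref{prop:KP} (ii), now applied in $R\gmod$, shows that the image is simple or zero.
\end{proof}

\section{Real simple modules}

\subsection{Convolution powers}
We call a module $L$ \emph{strongly real} if $L^{\circ m}$ is simple for all $m\ge1$. A real simple module with an affinization is strongly real, by Proposition \ref{prop:KP} (iii).

\begin{theorem}\label{thm:tight}
For any duality datum, every strongly real $S$-module is tight.
\end{theorem}

\begin{proof}
Let $L$ be a strongly real $S(\gamma)$-module. We argue by induction on $\Ht(\gamma)$, and may assume $\gamma\ne0$. Choose $j$ with $n=\eps_j(L)>0$, and let $A=L(j)^{\circ n}$ and $B$ be as in Lemma \ref{lem:KL}. We have an epimorphism and its dual monomorphism
$$p\colon A\circ B\twoheadrightarrow L,\qquad \iota\colon L\rightarrowtail B\circ A.$$

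\smallskip\noindent
\emph{Step 1: $\Img\F(\iota)\simeq\bF(L)$.}
By \eqref{eq:shuffle}, $\eps_j(L^{\circ m})=mn$. In the Mackey filtration of the corresponding restriction of $L^{\circ m}$, the only non-zero term is the one in which every factor contributes $n\al_j$. Hence
$$e\bigl(mn\al_j,\,m(\gamma-n\al_j)\bigr)L^{\circ m}\simeq A^{\circ m}\boxtimes B^{\circ m}.$$
Since $L^{\circ m}$ is simple, Lemma \ref{lem:KL} shows that $B^{\circ m}$ is simple. Thus $B$ is strongly real, and it is tight by induction. As $A$ is basic, $B\circ A$ is tight. Therefore $\F(\iota)$ factors as
$$\F(L)\twoheadrightarrow\bF(L)\rightarrowtail\bF(B\circ A)=\F(B\circ A).$$

\smallskip\noindent
\emph{Step 2: a family of epimorphisms.}
For $m\ge0$, let $\phi_m$ and $\Phi_m$ be the compositions
\begin{align*}
\phi_m&\colon A\circ L^{\circ m}\longrightarrow A\circ(B\circ A)^{\circ m}=(A\circ B)^{\circ m}\circ A\longrightarrow L^{\circ m}\circ A,\\
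\Phi_m&\colon A\circ L^{\circ m}\circ B\longrightarrow A\circ(B\circ A)^{\circ m}\circ B=(A\circ B)^{\circ(m+1)}\longrightarrow L^{\circ(m+1)}.
\end{align*}
In each line the first arrow applies $\iota$ to every factor $L$, and the second applies $p$ to every factor $A\circ B$. We claim that all these maps are non-zero.

We have $\phi_0=\id_A$. The map $\Phi_m$ is $\phi_m\circ B$ followed by $L^{\circ m}\circ p$. Since $A$ is simple, Lemma \ref{lem:comp} (i) shows that $\phi_m\ne0$ implies $\Phi_m\ne0$. The map $\phi_{m+1}$ is $A\circ L^{\circ m}\circ\iota$ followed by $\Phi_m\circ A$. Since $B$ is simple, Lemma \ref{lem:comp} (ii) shows that $\Phi_m\ne0$ implies $\phi_{m+1}\ne0$. This proves the claim.

Because $L^{\circ(m+1)}$ is simple, $\Phi_m$ is surjective.

\smallskip\noindent
\emph{Step 3: dimensions.}
As $\F$ is right exact, $\F(\Phi_m)$ is surjective. By Step 1, $\F$ applied to the first arrow in $\Phi_m$ has image $\F(A)\circ\bF(L)^{\circ m}\circ\F(B)$. We obtain an epimorphism
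$$\F(A)\circ\bF(L)^{\circ m}\circ\F(B)\twoheadrightarrow\F(L)^{\circ(m+1)}.$$
The modules $\F(L)$, $\bF(L)$ and $\F(A)\circ\F(B)$ have the same weight. Computing dimensions by \eqref{eq:dim} and cancelling the common multinomial coefficient, we find
$$\bigl(\dim\F(L)\bigr)^{m+1}\le\dim\bigl(\F(A)\circ\F(B)\bigr)\cdot\bigl(\dim\bF(L)\bigr)^m\qquad\text{for all $m\ge1$.}$$
Taking $m$-th roots and letting $m\to\infty$ gives $\dim\F(L)\le\dim\bF(L)$. Hence $L$ is tight.
\end{proof}

\begin{corollary}\label{cor:ses}
Let $0\to X'\to X\to X''\to0$ be exact in $S\gmod$. Suppose that each composition factor of $X'$ is strongly real or has finite projective dimension. Then
$$0\to\F(X')\to\F(X)\to\F(X'')\to0$$
is exact.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:tight} and Theorem \ref{thm:reduced} (iii), $X'$ is tight.
\end{proof}

\begin{corollary}\label{cor:real}
If $\D$ is real and $L$ is strongly real, then $\F(L)$ is strongly real or zero.
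\end{corollary}

\begin{proof}
We have $\F(L)^{\circ m}\simeq\bF(L)^{\circ m}\simeq\bF(L^{\circ m})$, which is simple or zero by Theorem \ref{thm:simple}. If $\F(L)\neq0$, it is non-zero by \eqref{eq:dim}.
\end{proof}

\subsection{Affinizations}

\begin{theorem}\label{thm:aff}
Let $\D$ be real, and let $(\Na,z)$ be an affinization of a real simple $S$-module $N$. Then $\F(N)\simeq\bF(N)$. If this module is non-zero, then it is real simple and $(\F(\Na),\F(z))$ is an affinization of it.
\end{theorem}

\begin{proof}
In view of Theorem \ref{thm:tight} and Corollary \ref{cor:real}, only the last assertion remains. Put $\Ya=\F(\Na)$ and write $z$ for $\F(z)$. Then $\Ya/z\Ya\simeq\F(N)$. Since $\Delta(\gamma)$ is finitely generated over $S(\gamma)$, the module $\Ya$ is finitely generated over $\kk[z]$.

Let us show that $\Ya$ is torsion free. Suppose that its $\kk[z]$-torsion part $T$ is non-zero. Let $d\ge1$ be minimal with $z^dT=0$, and choose $t\in T$ with $z^{d-1}t\ne0$. Applying $\F$ to Proposition \ref{prop:KP} (iv) gives an endomorphism $\mathsf r$ of $\Ya\circ\Ya$ with $z_2\mathsf r-\mathsf rz_1=\id$. Consequently
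$$z_2^d\,\mathsf r-\mathsf r\,z_1^d=\sum_{a+b=d-1}z_1^az_2^b.$$
Evaluating at $v=t\otimes t\in\Ya\otimes\Ya\subset\Ya\circ\Ya$, we obtain
$$z_2^d\,\mathsf r(v)=\sum_{a+b=d-1}z^at\otimes z^bt.$$
The right-hand side is non-zero, because $t,zt,\ldots,z^{d-1}t$ are linearly independent. It is killed by $z_2^d$, so $\mathsf r(v)$ is a $z_2$-torsion element. But by \eqref{eq:shuffle}, $\Ya\circ\Ya$ is a direct sum of copies of $\Ya$ as a $\kk[z_2]$-module. Its torsion part is therefore killed by $z_2^d$, which is a contradiction. Hence $\Ya$ is free over $\kk[z]$.

The condition on $\mathfrak p_i$ is checked as in \cite[Theorem 4.4]{KP}. By Proposition \ref{prop:KP} (i), $\mathfrak p_i$ acts on $\Ma_j$ as $c_jz_j^{d_j}$ with $c_j\ne0$. So it acts on $\Delta(\gamma)$ as a non-zero multiple of the central element $\prod_{j\in J}\mathfrak p_j^{d_j}$ of $S(\gamma)$. This element acts on $\Na$ as a non-zero multiple of a power of $z$. Hence $\mathfrak p_i$ acts on $\Ya$ in the same way, and $\mathfrak p_i\Ya\ne0$.
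\end{proof}

\begin{corollary}
Let $\D$ be real. Let $M$ and $N$ be simple $S$-modules, one of which is real and has an affinization. Then $\bF(M\hconv N)$ is zero or isomorphic to $\bF(M)\hconv\bF(N)$.
\end{corollary}

\begin{proof}
The module $\bF(M\hconv N)$ is a quotient of $\bF(M)\circ\bF(N)$. If it is non-zero, then it is simple, and so are $\bF(M)$ and $\bF(N)$. One of these two is real with an affinization, by Theorem \ref{thm:aff}. Their product thus has a simple head.
\end{proof}

\section{Exactness}\label{sec:exact}

\subsection{Reduction to imaginary roots}
Let $\mathcal T(\gamma)$ be the class of finitely generated $S(\gamma)$-modules $X$ with $\Tor_k(X)=0$ for $k\gg0$. It is closed under direct summands. If two terms of a short exact sequence belong to it, then so does the third.

\begin{lemma}\label{lem:equiv}
For each $\gamma$, the following are equivalent.
\begin{enumerate}[\rm(a)]
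\item $\Delta(\gamma)$ is a projective right $S(\gamma)$-module.
\item $\F_\gamma$ is exact.
\item Every simple $S(\gamma)$-module is tight.
\item Every simple $S(\gamma)$-module belongs to $\mathcal T(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) and (d). We show that each of (c) and (d) gives $\Tor_1(L)=0$ for every simple module $L$.

Under (c), all finite-dimensional modules are tight by Theorem \ref{thm:reduced} (iii). Take $0\to X\to C\to L\to0$ with $C$ basic. Then $\Tor_1(L)=\Ker(\F(X)\to\F(C))=0$. Under (d), since there are finitely many simple modules, there is a $d$ such that $\Tor_k$ vanishes on $S(\gamma)\gmod$ for all $k>d$. Then $\Tor_1(L)=0$ by \eqref{eq:shift}.

Now let $Z$ be the kernel of a projective cover of $\Delta(\gamma)$. We have $Z\otimes_{S(\gamma)}L\simeq\Tor_1(L)=0$ for every simple $L$. Hence $Z=0$, which is (a).
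\end{proof}

We write $\gamma'\le\gamma$ if $\gamma-\gamma'$ lies in the positive root lattice. An $S(\gamma)$-module is \emph{properly induced} if it has the form $X_1\circ X_2$, with $X_1$ and $X_2$ finitely generated and of non-zero weights.

\begin{prop}\label{prop:step}
Assume that $\F_{\gamma'}$ is exact for all $\gamma'<\gamma$.
\begin{enumerate}[\rm(i)]
\item Every properly induced $S(\gamma)$-module belongs to $\mathcal T(\gamma)$.
\item If $\gamma\notin\KK$, then $\F_\gamma$ is exact.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $X_a$ have weight $\gamma_a$. Since $S(\gamma)e(\gamma_1,\gamma_2)$ is free over $S(\gamma_1)\otimes S(\gamma_2)$, we have
$$\Tor_k(X_1\circ X_2)\simeq\Tor_k^{S(\gamma_1)\otimes S(\gamma_2)}\bigl(\Delta(\gamma)e(\gamma_1,\gamma_2),\,X_1\boxtimes X_2\bigr).$$
By \eqref{eq:shuffle}, the right module $\Delta(\gamma)e(\gamma_1,\gamma_2)=\Delta(\gamma_1)\circ\Delta(\gamma_2)$ is a direct sum of copies of $\Delta(\gamma_1)\boxtimes\Delta(\gamma_2)$. It is projective by Lemma \ref{lem:equiv}, so these groups vanish for $k>0$.

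(ii) We may assume $\gamma\ne0$. By Lemma \ref{lem:equiv}, it suffices to show that every simple $S(\gamma)$-module $L$ lies in $\mathcal T(\gamma)$.

Suppose first that the support of $\gamma$ is disconnected. Write $\gamma=\gamma_1+\gamma_2$ with $\gamma_a\ne0$ and with no edge between the two disjoint supports. Crossings between the two supports are invertible, so the idempotent $e=e(\gamma_1,\gamma_2)$ generates $S(\gamma)$ as an ideal. Also $eS(\gamma)e=S(\gamma_1)\otimes S(\gamma_2)$. Thus induction is a Morita equivalence, $L$ is properly induced, and (i) applies.

Otherwise $\langle h_j,\gamma\rangle>0$ for some $j$. We use induction on $n=\eps_j(L)$.

Let $n=0$. Then $L$ is an $S^\Lambda(\gamma)$-module, where $\Lambda_j=0$ and $\Lambda_k\gg0$ for $k\ne j$. By Theorem \ref{thm:KK}, $L$ is a direct summand of $F_j^\Lambda E_jL$, and there is an exact sequence
$$0\to S(\al_j)\circ E_jL\to E_jL\circ S(\al_j)\to F_j^\Lambda E_jL\to0.$$
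Here $\gamma\ne\al_j$ because $n=0$, so the first two terms are properly induced. Hence $L\in\mathcal T(\gamma)$.

Let $n>0$, and take the epimorphism $A\circ B\to L$ of Lemma \ref{lem:KL}. Its source is basic if $B$ has weight zero, and properly induced otherwise. Its kernel lies in $\mathcal T(\gamma)$ by the induction hypothesis. Hence $L\in\mathcal T(\gamma)$.
\end{proof}

\begin{theorem}\label{thm:exact}
For any duality datum, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\F$ is exact.
\item $\F\to\bF$ is an isomorphism on $S\gmod$.
\item Every simple $S(\gamma)$-module with $\gamma\in\KK$ is tight.
\item $\F_\gamma$ is exact for every $\gamma\in\KK$.
\end{enumerate}
More precisely, $\F_\gamma$ is exact provided that $\F_{\gamma'}$ is exact for all $\gamma'\in\KK$ with $\gamma'\le\gamma$.
\end{theorem}

\begin{proof}
The last assertion follows from Proposition \ref{prop:step} (ii) by induction on the height, and it shows that (d) implies (a). The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are clear, and (c)$\Rightarrow$(d) is Lemma \ref{lem:equiv}.
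\end{proof}

\subsection{Affine type}
In affine type we have $\KK=\Z_{>0}\delta$, where $\delta$ is the minimal positive imaginary root. The next proof uses the cuspidal theory of affine quiver Hecke algebras, which also underlies \cite{CV}.

\begin{corollary}\label{cor:affine}
Assume that $\operatorname{char}\kk=0$ and that $S$ is a symmetric quiver Hecke algebra of type $A_\ell^{(1)}$, $D_\ell^{(1)}$ or $E_\ell^{(1)}$. Then $\F$ is exact if and only if $\F_\delta$ is exact.
\end{corollary}

\begin{proof}
The parameters of $S$ are non-zero multiples of powers of $u-v$. After rescaling the crossings, they are those of \cite{KM}. Fix a balanced convex preorder. We use two known facts.
\begin{enumerate}[\rm(a)]
\item (\cite[Main Theorem]{Kl}) The simple $S(\gamma)$-modules $L(\pi)$ are indexed by the finite partially ordered set of root partitions. Each $L(\pi)$ is a quotient of a module $\overline\Delta(\pi)$, and the kernel has only composition factors $L(\sigma)$ with $\sigma<\pi$. The module $\overline\Delta(\pi)$ is a convolution product of cuspidal modules, whose weights are real roots, and at most one simple imaginary module.
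\item (\cite{KM}) In characteristic zero, a simple imaginary module of weight $m\delta$ is a direct summand of a convolution product of $m$ simple modules of weight $\delta$.
\end{enumerate}
Suppose that $\F_\delta$ is exact but $\F$ is not, and let $\gamma$ be minimal with $\F_\gamma$ not exact. By Proposition \ref{prop:step} (ii), $\gamma=n\delta$ with $n\ge2$. By (a) and (b), each $\overline\Delta(\pi)$ is a direct summand of a properly induced module, so it lies in $\mathcal T(\gamma)$. By induction on $\pi$, so does each $L(\pi)$. This contradicts Lemma \ref{lem:equiv}.
\end{proof}

If $j,k\in J$ are adjacent, then $S(\al_j+\al_k)$ has two simple modules $L(j,k)$ and $L(k,j)$. They are one-dimensional, with words $(j,k)$ and $(k,j)$.

\begin{prop}\label{prop:two}
Let $\D$ be real, let $j$ and $k$ be adjacent, and let $\ell$ be the length of $M_j\circ M_k$. Then $\F(L(j,k))$ has length $\ell-1$, and $\bF(L(j,k))$ is simple. In particular, $\F_{\al_j+\al_k}$ is exact if and only if $\ell=2$.
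\end{prop}

\begin{proof}
Let $r_{j,k}\colon L(j)\circ L(k)\to L(k)\circ L(j)$ be the map $u\otimes v\mapsto\tau_1(v\otimes u)$. Then $L(j,k)$ is both the image of $r_{j,k}$ and the cokernel of $r_{k,j}$. The map $\F(r_{j,k})=\bF(r_{j,k})$ is the specialization of $\mathsf R_{j,k}$ at $z_j=z_k=0$. It is non-zero by \cite[Theorem 2.13]{KP}, so its image is simple by Proposition \ref{prop:KP} (ii). The same holds for $r_{k,j}$, and the first two assertions follow.

By duality, $M_k\circ M_j$ also has length $\ell$. So both simple modules are tight if and only if $\ell=2$, and Lemma \ref{lem:equiv} applies.
\end{proof}

\begin{corollary}\label{cor:A1}
Let $\D$ be real with $J=\{j,k\}$ and $\mathcal Q^{\D}_{j,k}(u,v)\in\kk^\times(u-v)^2$, and assume $\operatorname{char}\kk=0$. Then $\F$ is exact if and only if $M_j\circ M_k$ has length two.
\end{corollary}

\begin{proof}
Combine Corollary \ref{cor:affine} and Proposition \ref{prop:two}.
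\end{proof}

\section{Examples}\label{sec:ex}

Let $R$ be of type $A_3$, with $\mathcal Q_{1,2}(u,v)=\mathcal Q_{2,3}(u,v)=u-v$ and $\mathcal Q_{1,3}(u,v)=1$. Take $J=\{j,k\}$ and the affinizations $(M_j)_{z_j}$ and $(M_k)_{z_k}$.

In both examples $M_j$ and $M_k$ have disjoint supports. The intertwiner $u\otimes v\mapsto\tau_w(v\otimes u)$, where $w$ exchanges the two blocks, then does not vanish at $z_j=z_k=0$. So it is the normalized R-matrix, and $\mathcal Q^{\D}_{j,k}$ can be read off from \cite[Theorem 1.11 (iii)]{KP}.

\begin{example}
Let $M_j=L(1)\circ L(1)$ and $M_k=L(2)$. The elements $x_1+x_2$ and $x_1x_2$ act by zero on $M_j$, so
$$\mathsf R_{k,j}\mathsf R_{j,k}=(z_j+x_1-z_k)(z_j+x_2-z_k)=(z_j-z_k)^2.$$
Thus $R^{\D}$ is symmetric of type $A_1^{(1)}$. The module $M_j\circ M_k$ has dimension $6$, and both simple $R(2\al_1+\al_2)$-modules have dimension $3$. Hence its length is two.

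By Corollary \ref{cor:A1} and Theorem \ref{thm:simple}, in characteristic zero $\F$ is an exact tensor functor from type $A_1^{(1)}$ to type $A_2$, and it sends every simple module to a simple module or zero.
\end{example}

\begin{example}
Let $M_j=L(2)$ and $M_k=L(1)\circ L(3)$. Now $\mathsf R_{k,j}\mathsf R_{j,k}=-(z_j-z_k)^2$, so $R^{\D}$ is isomorphic to the algebra of the previous example. The simple $R(\al_1+\al_2+\al_3)$-modules have the ungraded characters
$$(123),\qquad(321),\qquad(213)+(231),\qquad(132)+(312).$$
Each of the six words occurs once in $M_j\circ M_k$, so this module has length four.

By Proposition \ref{prop:two}, $\F$ is not exact. The simple module $L(j,k)$, which has an affinization, is sent to a module of length three. Nevertheless, by Theorem \ref{thm:aff}, $\F$ sends every real simple $R^{\D}$-module to a real simple module or zero.
\end{example}

\end{document}
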